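\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
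\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\title{Positive traces on the dual of an arbitrary Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be any finite-dimensional real Lie algebra. We show that every
invariant positive Radon measure on $\g^*$ is the classical limit of a positive
trace for the BCH star product with the same support, and we determine the
Gel'fand ideal of this trace. For ergodic measures the quantum corrections can
be chosen to be distributions. This includes every coadjoint orbit, closed or
not, whose Liouville measure is locally finite. We also remove the continuity
hypothesis from the description of traces as invariant functionals.
\end{abstract}

\section{Introduction}

A trace on a star product algebra describes equilibrium at infinite
temperature, but it is a state, with a GNS representation, only if it is
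positive \cite{BW98}. The classical limit of a positive trace is a positive
Poisson trace, that is, a positive Radon measure invariant under Hamiltonian
flows. Such measures are studied in \cite{DW}. We ask which of them survive
quantization.

On a symplectic manifold they all do, because the Liouville measure is faithful
and positivity is decided in lowest order \cite[Sect.~4.3]{W05}. On a Poisson
manifold an invariant measure may live on a thin set. For a function $f$
vanishing on that set, the sign of $\tau(\bar f\star f)$ then depends on quantum
corrections of arbitrarily high order.

For the dual of a Lie algebra the problem was raised by Bieliavsky, Bordemann,
Gutt and Waldmann \cite{BBGW}. Under a continuity hypothesis they identified the
traces of the BCH star product with the invariant functionals (Thm.~4.1). For a
regular orbit of a compact group they deformed the Liouville measure into a
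positive trace supported on the orbit and found its Gel'fand ideal (Cor.~5.3,
Thm.~6.1). They left other orbits and non-compact groups open. Bursztyn and
Waldmann \cite{BuW} later deformed every positive functional on a Poisson
manifold into a positive functional, in general losing the trace property. For a
compact group one can restore it by averaging, as suggested in \cite{BBGW}. For
non-compact groups this is not possible.

In this article we treat \emph{all Lie algebras and all invariant Radon
measures}: each such measure deforms into a positive trace with the same support
(Theorem~\ref{main}). For ergodic measures the corrections are distributions.
For the others we obtain linear functionals and do not prove their continuity.

We start from a quantization of the formal neighbourhood of a point in its
orbit. This combines known constructions, namely the Mackey--Duflo induction
\cite{Duflo} and Losev's quantization of nilpotent orbits \cite{Losev,LMM}.
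Quantizing the orbits is not enough, for two reasons. The corrections might blow
up as the orbit degenerates, and the trace on a non-closed orbit might not extend
across the boundary. Most of the paper is spent excluding these two phenomena.
The formulas for the traces are formal analogues of the character formulas of the
orbit method, see \cite{Khalgui}. Non-algebraic groups are handled with
Pukanszky's quasi-orbits \cite{Puk}, and the link between finiteness of the
Liouville measure and closedness is in the spirit of \cite{Char}.

Sect.~\ref{s2} fixes notation and describes all traces. In Sect.~\ref{s3} we
quantize formal orbits. Sect.~\ref{s4} contains the main theorem and reduces it
to two propositions. The first is proved in Sects.~\ref{s5} and \ref{s6}, the
second in Sects.~\ref{s7} and \ref{s8}.

\section{Traces and $\g$-invariant functionals}\label{s2}

Let $G$ be a connected Lie group with Lie algebra $\g$. We regard $x\in\g$ as a
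linear function on $\g^*$ and put $e_x(\xi)=e^{\xi(x)}$. The BCH star product
\cite{Gutt} on $C^\infty(\g^*)[[\nu]]$ satisfies
\begin{equation}\label{bch}
 e_x\star e_y=e_{H(\nu x,\nu y)/\nu},\qquad x\star f-f\star x=\nu\{x,f\},
\end{equation}
where $H$ is the BCH series. The polynomials form the enveloping algebra $U(\g)$
with relations $xy-yx=\nu[x,y]$, monomials being symmetrized products. We put
$\nu=\mathrm{i}\lambda$ with $\lambda$ real, so that
$\overline{f\star g}=\bar g\star\bar f$.

Functionals on formal series are $\C[[\nu]]$-linear. A functional $\tau$ on a
two-sided ideal is a \emph{trace} if it kills $f\star g-g\star f$ whenever $g$
lies in the ideal. It is \emph{positive} if $\tau(\bar f\star f)$ is always zero
or a real series in $\lambda$ with positive lowest coefficient.

\begin{proposition}\label{inv}
Let $\mathcal D\subseteq C^\infty(\g^*)$ be a subspace such that
$\mathcal D[[\nu]]$ is a two-sided ideal. A functional on $\mathcal D[[\nu]]$ is
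a trace if and only if it is $\g$-invariant.
\end{proposition}

\begin{proof}
Let $\xi_j$ be linear coordinates, $L_j=\{\xi_j,\cdot\}$ and
$\partial^j=\partial/\partial\xi_j$. By \eqref{bch} the $L_j$ preserve
$\mathcal D$, and traces are invariant. The converse follows from
\[
 f\star g-g\star f=\sum_{k\ge1}\frac{\nu^k}{k!}\sum_{j_1,\dots,j_k}
 L_{j_1}\bigl((L_{j_2}\cdots L_{j_k}g)\star\partial^{j_1}\cdots\partial^{j_k}f\bigr).
\]
Both sides are differential in $f$, so it suffices to take $f=e_y$. Since
$\{y,\cdot\}$ is a derivation killing $e_y$, both sides then equal
$(e^{\nu\{y,\cdot\}}g-g)\star e_y$.
\end{proof}

The identity expresses the conjugacy of $H(x,y)$ and $H(y,x)$, a device familiar
from \cite{KV}.

\section{Quantization of formal orbits}\label{s3}

For $\xi\in\g^*$ put $B_\xi(x,x')=\xi([x,x'])$ and $y_x=x-\xi(x)$. Let
$\widehat U_\xi$ be the $\star$-algebra of Taylor series at $\xi$. A
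\emph{quantization} of $(\g,\xi)$ is a homomorphism $\rho$ of $\widehat U_\xi$
onto an algebra $\A$ without $\nu$-torsion which reduces modulo $\nu$ to the
restriction to the formal orbit through $\xi$. We identify quantizations with the
same kernel.

To construct one, it suffices to have a flat deformation $\A$ of a formal
symplectic disc of dimension $\rank B_\xi$ and a linear map $\rho:\g\to\A$ with
$[\rho x,\rho x']=\nu\rho[x,x']$ whose classical value at the origin is $\xi$.
Indeed, the classical limit is then a Poisson map with injective differential,
hence an isomorphism onto the formal orbit.

We write $\ord_\xi f\ge k$ if $\rho(f)\in\nu^k\A$. In this case $a_k(f)(\xi)$
denotes the classical value of $\nu^{-k}\rho(f)$ at the origin. A \emph{symbol}
is a continuous functional $\sigma:\A\to\C[[\nu]]$ deforming evaluation at the
origin. Thus $a_k(f)(\xi)$ is the $\nu^k$-coefficient of $\sigma\rho(f)$.
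Moreover, $\ker\rho$ is the largest two-sided ideal in $\ker\sigma\rho$. For the
largest ideal in $\ker\sigma$ is stable under division by $\nu$, so its reduction
is a proper Poisson ideal of a symplectic disc, hence zero.

\medskip\noindent\textbf{Induced quantizations.}
Let $\h\subseteq\g_\C$ be a subalgebra with a quotient $\g'_\C$ to which $\xi$
descends as $\xi'$. Suppose that
$\rank B_\xi=\rank B_{\xi'}+2\operatorname{codim}\h$ and that
$\rho':\widehat U_{\xi'}\to\A'$ is a quantization. Trivialize the formal
principal bundle $\exp\g_\C\to\exp\h\backslash\exp\g_\C$, with coordinates $q$ on
the base. Then $x\in\g$ acts as $v_x+c_x(q)$, with a vector field $v_x$ and
$c_x\in\h[[q]]$. In the tensor product of $\A'$ with the Weyl algebra on $q_i$
and $p_i=\nu\partial/\partial q_i$ put
\begin{equation}\label{ind}
 \rho(x)=\tfrac12\sum\nolimits_i(v_x^ip_i+p_iv_x^i)+\rho'(c_x).
\end{equation}
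Completing at $q=0$ and at the unique value of $p$ which gives $\xi$, we obtain a
quantization of $(\g,\xi)$.

Put $\kappa(x)=-\frac12\tr_{\g_\C/\h}\ad x$ for $x\in\h$, and let $\theta$ be the
automorphism $x\mapsto x+\nu\kappa(x)$ of $U(\h)$. In the faithful right module
$M=\A/\sum q_i\A$ we have $1\cdot\rho(u)=\rho'(\theta u)\cdot1$ for $u\in U(\h)$.
Let $\m$ be a complement of $\h$ and let $w$ run through the monomials in the
$y_x$, with $x$ in a basis of $\m$. The vectors $1\cdot\rho(w)$ form a
topological $\A'$-basis of $M$. So $M$ is the completed induced module, and its
annihilator $\ker\rho$ does not depend on any choice. Also, a symbol $\sigma'$
for $\rho'$ gives a symbol for $\rho$ by
\begin{equation}\label{symb}
 \sigma\rho(u\star w)=\sigma'\rho'(\theta u)\,w(\xi).
\end{equation}

\medskip\noindent\textbf{The construction.}
We define $\rho_\xi$ by induction on $\dim\g$, using the first of the following
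steps that applies. Let $\n$ be the largest nilpotent ideal.

\smallskip
(A) For an abelian ideal $\fa$ put $\h=\{x:B_\xi(x,\fa)=0\}$ and
$\g'=\h/(\fa\cap\ker\xi)$. The $B_\xi$-orthogonal of $\h$ is
$\fa+\g_\xi\subseteq\h$, so the rank condition holds. Take for $\fa$ the centre
of $\n$. If then $\dim\g'=\dim\g$ and $\n$ has nilpotency class at least three,
take instead the last but one non-zero term of the lower central series of $\n$.
It is abelian of dimension at least two. If $\dim\g'<\dim\g$ we use \eqref{ind}.

If (A) does not apply, the centre of $\n$ is central in $\g$ and $\xi$ is
injective on it. So either $\n$ is a Heisenberg algebra, or $\n$ is central and
$\g$ is reductive.

\smallskip
(H) Let $\n$ be a Heisenberg algebra with central element $z$, $\xi(z)=1$. Then
$\g=\g'\oplus V$, where $V=\n\cap\ker\xi$ is symplectic and
$\g'=\{x:B_\xi(x,\n)=0\}$. For $u\in\g'$ let $\varpi(u)$ be the Weyl-ordered
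quadratic element of the Weyl algebra of $V$ with $[\varpi(u),v]=\nu[u,v]$. Put
\begin{equation}\label{heis}
 \rho(u+v)=\rho'(u)+\varpi(u)+v .
\end{equation}

(P) Let $\g$ be reductive, and identify $\xi|_{[\g,\g]}$ with an element of
$[\g,\g]$. Let $s_h$ and $s_e$ be its hyperbolic and elliptic parts. If
$s_h\ne0$, use \eqref{ind} for the parabolic subalgebra $\h=\fl+\fu$ given by the
non-negative eigenvalues of $\ad s_h$, with $\g'=\fl$. If $s_h=0\neq s_e$, do the
same with $\mathrm{i}\ad s_e$.

\smallskip
(N) Otherwise $\xi$ defines a nilpotent orbit $\mathbb O$ of $\s=[\g,\g]_\C$. Let
$X=\operatorname{Spec}\C[\mathbb O]$ be the normalization of its closure. We use
the \emph{canonical quantization} of $X$, the one with parameter $0$ in
\cite[Thm.~3.4]{Losev}, see \cite[Sect.~5.1]{LMM}. It is a graded algebra $A$,
free over $\C[\nu]$, with $A/\nu A=\C[X]$ and with a unique graded homomorphism
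$U(\s)\to A$ lifting the restriction map. Its isomorphism class is intrinsic to
$X$, hence respected by linear and antilinear isomorphisms of $(\s,\mathbb O)$.
It is even: it has an anti-automorphism with $\nu\mapsto-\nu$ lifting the
identity. We let $\A$ be the completion of $A$ at $\xi$ and let the centre of
$\g$ act by $\xi$.

\begin{lemma}\label{nat}
The $\rho_\xi$ are compatible with isomorphisms of pairs $(\g,\xi)$. They map
central elements $z$ to $\xi(z)$, and their kernels are stable under complex
conjugation. For $f\in C^\infty(\g^*)[[\nu]]$ the functions $\ord_\xi f$ and
$a_k(f)(\xi)$ are Borel in $\xi$.
\end{lemma}

\begin{proof}
The first two claims follow from the construction. Modulo any power of the
maximal ideal, $\rho_\xi$ is computed by finitely many operations of linear
algebra from finitely many algebras $A$. This gives the last claim. Stability
under conjugation holds in (N) by the properties quoted, and it is inherited
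through \eqref{heis} and through \eqref{ind} for real $\h$.

In the elliptic case take $\m=\bar\fu$ and a real symbol $\sigma'$ in
\eqref{symb}. Then $\sigma\rho$ vanishes on $\fu\,U(\g)+U(\g)\bar\fu$, which is
stable under conjugation, and equals $\sigma'\rho'\theta$ on $U(\fl)$. As $\nu$
and $\kappa|_\fl$ are imaginary, $\theta$ is real. Hence $\sigma\rho$ is real,
and the largest ideal in its kernel is stable under conjugation.
\end{proof}

\begin{lemma}\label{der}
If $\ord f\ge k$ and $a_k(f)=0$ on a dense subset of an open part of an orbit,
then $\ord f\ge k+1$ on that open part.
\end{lemma}

\begin{proof}
We may identify $\rho_{g\xi}(f)$ with $\rho_\xi(f\circ g)$, which is smooth in
$g\in G$. So the hypotheses hold at $g\xi$ for all $g$ near the identity.
Differentiating in $g$ shows that all iterated derivatives of
$\nu^{-k}\rho_\xi(f)\bmod\nu$ along $\g$ vanish at the origin. These vector
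fields span the tangent space.
\end{proof}

\section{Positive traces and their Gel'fand ideals}\label{s4}

\begin{theorem}\label{main}
Let $\g$ be a finite-dimensional real Lie algebra and $\mu$ a $G$-invariant
positive Radon measure on $\g^*$. There is a real positive trace
$\tau=\mu+\sum_{r\ge1}\lambda^r\tau_r$ on $C_0^\infty(\g^*)[[\lambda]]$ with the
following properties.
\begin{enumerate}
\item $\supp\tau=\supp\mu$.
\item The Gel'fand ideal $\{f:\tau(\bar f\star f)=0\}$ consists of the $f$ with
$\rho_\xi(f)=0$ for $\mu$-almost all $\xi$.
\item For any other $f$, let $k$ be maximal with $\ord f\ge k$ almost everywhere.
Then
\[
 \tau(\bar f\star f)=\lambda^{2k}\int|a_k(f)|^2\,d\mu+O(\lambda^{2k+1}),
 \qquad 0<\int|a_k(f)|^2\,d\mu<\infty .
\]
\item If $\mu$ is ergodic, all $\tau_r$ are distributions.
\end{enumerate}
\end{theorem}

The Liouville measure of an orbit, denoted by $\beta$, is ergodic. It is locally
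finite on $\g^*$ if the orbit is closed, and for all orbits if $\g$ is reductive
\cite{Rao}.

\begin{corollary}
Let $\Orb$ be a coadjoint orbit whose Liouville measure is locally finite on
$\g^*$. Then $\beta$ deforms into a positive trace whose coefficients are
invariant distributions on all of $\g^*$, supported in $\overline\Orb$.
\end{corollary}

The proof rests on two propositions.

\begin{proposition}\label{bdd}
For $f\in C^\infty(\g^*)[[\nu]]$ the function $a_k(f)$ is bounded on bounded
subsets of $\{\xi:\ord_\xi f\ge k\}$.
\end{proposition}

We may therefore call a functional $\tau$ on $C_0^\infty(\g^*)[[\nu]]$
\emph{adapted} to $\mu$ if for all $k\ge0$
\begin{equation}\label{adapt}
 \ord f\ge k\ \ \mu\text{-a.e.}\quad\Longrightarrow\quad
 \tau(f)=\nu^k\int a_k(f)\,d\mu+O(\nu^{k+1}).
\end{equation}

Call a second countable Lie subgroup $\Gamma\subseteq\Aut(\g)$, not necessarily
closed, \emph{admissible} if it contains $\Ad G$ and acts trivially on
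$\Lie\Gamma/\ad\g$. On an orbit $Q=\Gamma\xi$ the subspace
$\ad\g+\Lie\Gamma_\xi$ does not depend on the point. Fix a complement
$\mathfrak t$ of it in $\Lie\Gamma$. The Liouville measure along the $G$-orbits
and a Lebesgue measure on $\mathfrak t$ define a $\Gamma$-invariant measure
$\mu_Q$ on $Q$. By continuity, $\ord f\ge k$ holds $\mu_Q$-almost everywhere only
if it holds on all of $Q$.

\begin{proposition}\label{hom}
If $\Gamma$ is admissible and $\mu_Q$ is locally finite on $\g^*$, there is a
$\Gamma$-invariant series of distributions adapted to $\mu_Q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
We first decompose $\mu$. Let $\hat G$ be the identity component of the real
algebraic hull of $\Ad G$. Its commutator group $N$ lies in $\Ad G$, and the
orbits of $\hat G$ and $N$ are locally closed. Hence $\mu$ disintegrates into
$G$-invariant Radon measures, each carried by one orbit $\hat G\xi$. The
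$N$-orbits in $\hat G\xi$ are the fibres of the projection to the abelian Lie
group $\hat G/N\hat G_\xi$. Since $\hat G$ is admissible, $\hat G\xi$ has an
invariant measure, and so the fibres carry an equivariant family of invariant
measures. A $G$-invariant Radon measure on $\hat G\xi$ is the integral of this
family against a Radon measure on $\hat G/N\hat G_\xi$. The latter is invariant
under the image of $G$, hence under its closure, so it is an integral of Haar
measures on cosets of that closure. The preimage $\Gamma\subseteq\hat G$ of the
closure is admissible. Thus $\mu$ is an iterated integral of locally finite
measures $\mu_Q$. If $\mu$ is ergodic, it is one of them.

Suppose now that $\mu=\int\mu_t\,dm(t)$ and that each $\mu_t$ has an invariant
adapted functional $\tau^t$. Extend $\int dm$ from the integrable functions to a
linear form on all functions of $t$, and apply it to the coefficients of
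$t\mapsto\tau^t(f)$. The resulting functional is invariant. It is adapted to
$\mu$ by Fubini's theorem, because $a_k(f)$ is Borel, compactly supported and, by
Proposition~\ref{bdd}, bounded. So Proposition~\ref{hom} gives an invariant
adapted functional for every $\mu$, and a series of distributions for ergodic
$\mu$. By Lemma~\ref{nat} its real part $\tau$ is still adapted. It is a trace by
Proposition~\ref{inv}.

From \eqref{adapt} we get $\tau_0=\mu$, and $\tau(f)=0$ whenever $\rho_\xi(f)=0$
almost everywhere. This proves the first assertion and one inclusion in the
second. Let $f$ and $k$ be as in the third. By Lemma~\ref{nat}, $\bar f\star f$
has order at least $2k$ and $a_{2k}(\bar f\star f)=(-1)^k|a_k(f)|^2$, which gives
the formula. Suppose that $a_k(f)$ vanished almost everywhere. By invariance of
$\mu$ and Fubini's theorem on $G\times\g^*$, Lemma~\ref{der} would apply to the
orbit of almost every point, contradicting the maximality of $k$. Positivity and
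the second assertion follow.
\end{proof}

\begin{remark}
The condition on the support is an essential part of the problem. For unimodular
$\g$ the trace $\mu+\lambda\,d^n\xi$ is positive for a trivial reason. If
$f_0\neq0$ and $\mu(|f_0|^2)=0$, its value on $\bar f\star f$ begins with
$\lambda\int|f_0|^2d^n\xi$. But its Gel'fand ideal is zero, whatever $\mu$ is.
\end{remark}

The argument leaves the following point open.

\begin{question}
For non-ergodic $\mu$, is there always a positive trace deforming $\mu$ whose
coefficients are distributions supported in $\supp\mu$?
\end{question}

\section{Changing the norm}\label{s5}

The steps of Sect.~\ref{s3} depend discontinuously on $\xi$. To obtain uniform
estimates we consider families of triples $(\g,\xi,|\cdot|)$ with a Euclidean
norm on $\g$, or a Hermitian norm on $\g_\C$. Dual norms are written in the same
way. A family is \emph{bounded} if the dimension, the norm of the bracket and the
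norm of $B_\xi$ are bounded. All bounds below are uniform in the family.

A \emph{word} of length $k$ is a product $y_{x_1}\star\dots\star y_{x_k}$ with
$|x_i|\le1$. Since
\begin{equation}\label{reorder}
 [y_x,y_{x'}]=\nu\bigl(y_{[x,x']}+B_\xi(x,x')\bigr),
\end{equation}
reordering it changes it by a bounded combination of terms $\nu^j\cdot$(word of
length $\ge k-2j$), $j\geq1$. We consider two properties of a bounded family, the
second for Euclidean norms only.
\begin{itemize}
\item[(Sym)] There are symbols such that, for each $r$, the $\nu^r$-coefficient
of $\sigma\rho_\xi$ is bounded on words and vanishes on words longer than some
$N_r$.
\item[(Vol)] For each $\delta>0$ there are $c>0$ and tame subsets of the orbits
$G\xi$ which lie within distance $\delta$ of $\xi$ and have Liouville volume at
least $c$.
\end{itemize}
Here sets or maps are \emph{tame} if they belong to a single family definable in
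the o-minimal structure $\R_{\mathrm{an}}$ \cite{vdDM}. Ours are built from
semialgebraic data and exponentials of bounded operators. We use only that
countable fibres of tame maps have bounded cardinality. Hence the image of a tame
set under a tame local diffeomorphism has volume at least a constant times the
integral of the Jacobian.

\begin{lemma}\label{exch}
Let $(\g,\xi,|\cdot|)$ and $(\g,\xi,\|\cdot\|)$ be bounded families with
\begin{equation}\label{dom}
 \|x\|\le C\bigl(|x|+\|B_\xi(x,\cdot)\|\bigr).
\end{equation}
If (Sym) or (Vol) holds for $\|\cdot\|$, then it holds for $|\cdot|$.
\end{lemma}

\begin{proof}
Take a $|\cdot|$-orthonormal basis which is $\|\cdot\|$-orthogonal. Let
$x_1,\dots,x_m$ be its members with $c_i=\|x_i\|>K$, where $K>2C$ is a large
constant. On their span $\|x\|\le2C\|B_\xi(x,\cdot)\|$. So there are $w_j$ with
$\|w_j\|\le2C$ and $B_\xi(x_i/c_i,w_j)=\delta_{ij}$. As
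$B_\xi(x_i/c_i,x_j/c_j)=O(K^{-2})$, the matrix of $B_\xi$ on the $2m$ vectors
$x_i/c_i,w_j$ has a bounded inverse. Put $p_i=y_{x_i}/c_i$ and $q_j=y_{w_j}$.

(Sym). Let $U$ be the algebra of series in $\nu$ and the $y$'s of a
$\|\cdot\|$-orthonormal basis whose coefficients are bounded functions on the
family. Filter it by $\deg y=1$, $\deg\nu=2$. The formal Darboux decomposition,
cf.~\cite{LosevW}, writes $U$ as the completed tensor product of a Weyl algebra
and its commutant $W$, where the Weyl generators equal $p_i,q_j$ modulo degree
two. It holds over our coefficient ring, since its degree-by-degree proof only
inverts integers and the matrix above. Consequently the ordered products
$p^\alpha q^\gamma$ are a topological basis of the right $W$-module $U$. Let
$\pi:U\to W$ be the coefficient of $1$.

For each member of the family, $\ker\rho_\xi$ is a closed ideal stable under all
$\nu^{-1}[u,\cdot]$. It is therefore generated by its intersection with $W$, and
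$\pi$ preserves it. So if $\sigma$ are the given symbols, $\sigma\rho_\xi\pi$
again defines symbols. We show that these satisfy (Sym) for $|\cdot|$.

Let $U_d$ be the part of $U$ of degree $\ge d$, and let $\mathcal M_d$ consist of
the sums $\sum_\alpha(cp)^\alpha u_\alpha$ with $u_\alpha\in U_{d-|\alpha|}$. The
remaining basis vectors have $\|\cdot\|\le K$. So by \eqref{reorder}, applied to
$|\cdot|$, the $|\cdot|$-words of length $d$ lie in $\mathcal M_d$, and
\[
 (cp)^\alpha p^{\alpha'}\in c^{-\alpha'}(cp)^{\alpha+\alpha'}
 +\nu\mathcal M_{|\alpha|+|\alpha'|-2}.
\]
Expand each $u_\alpha$ in the basis $p^{\alpha'}q^\gamma$ and use this formula.
The first terms are killed by $\pi$ unless $\alpha=\alpha'=0$ and $\gamma=0$.
Hence $\pi\mathcal M_d\subseteq U_d+\nu\,\pi\mathcal M_{d-2}$. Iteration gives
$\pi\mathcal M_d\subseteq U_d$, as required.

(Vol). Let $\epsilon\ll\delta\ll1$, and let $E$ be the sets given by (Vol) for
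$\|\cdot\|$ and radius $\epsilon$. Fix $b\in\R^m$ with $|b_i|<\epsilon$. By the
inverse function theorem, each point of $E$ is moved into $\{p=b,\ q=0\}$ by the
exponential of a $\|\cdot\|$-small combination of the $x_i/c_i$ and $w_j$. The
Jacobians involved are bounded. So the points obtained form a tame set $Z_b$
whose volume for the quotient density $\beta/(dp\,dq)$ is bounded below.

Let $Z$ be the union of the $Z_b$ with $|b_i|<\epsilon/c_i$. It lies within
$|\cdot|$-distance $O(\delta)$ of $\xi$, and its volume for $\beta/dq$ is at
least a constant times $\prod c_i^{-1}$. Consider the map
$(s,\zeta)\mapsto\exp(\sum s_ix_i)\zeta$ for $|s|<\delta$ and $\zeta\in Z$. Its
image stays within $|\cdot|$-distance $O(\delta)$ of $\xi$. Its Jacobian is the
determinant of $B_\zeta(x_i+O(\delta),w_j)$, the error being measured in
$|\cdot|$. This matrix has the form
$(1+O(\delta))\operatorname{diag}(c_i)(1+O(\delta))$. So the Jacobian is at least
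$\frac12\prod c_i$, and the volume of the image is bounded below.
\end{proof}

The next two lemmas provide norms $\|\cdot\|$ that are easy to work with.

\begin{lemma}\label{hnorm}
For a bounded Euclidean family in case (H) there is a bounded family of norms
$\|\cdot\|$ satisfying \eqref{dom} for which $\g'\perp V$ and $V$ has an
orthonormal Darboux basis.
\end{lemma}

\begin{proof}
Give $V\cong\n/\R z$ the quotient norm, and write $B_\xi=\langle T\cdot,\cdot\rangle$
on it. For $|x|\le1$ the operator induced by $\ad x$ is bounded for the norm
$|v|$. It preserves $B_\xi$, so it is also bounded for $|Tv|$. By interpolation
it is bounded for $\|v\|=|(T^*T)^{1/4}v|$, and this norm has an orthonormal
Darboux basis. For $u\in\g'$ put
\[
 \|u\|^2=\min\{|u+v+tz|^2+\|v\|^2+t^2:\ v\in V,\ t\in\R\},
\]
and declare $\g'\perp V$. Then $\|z\|\le1$, and \eqref{dom} holds because
$\|v\|\le\|B_\xi(u+v,\cdot)\|$. For unit vectors $u,u'$ take minimizers
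$x=u+v+tz$ and $x'=u'+v'+t'z$. Then $u$ acts on $\n/\R z$ as $x$ does, and
\[
 [x,x']=[u,u']+([u,v']-[u',v])+B_\xi(v,v')z,\qquad
 B_\xi(x,x')=B_\xi(u,u')+B_\xi(v,v').
\]
Hence the new family is bounded.
\end{proof}

\begin{lemma}\label{build}
Fix a real semisimple Lie algebra $\s$, a Euclidean norm $\|\cdot\|_0$ and
$\xi\in\s^*$. For a bounded family of norms $|\cdot|$ on $(\s,\xi)$ there are
automorphisms $g$ of $\s$ such that the norms $\|x\|=\|gx\|_0$ satisfy
\eqref{dom} and $\|\xi\|$ is bounded. The same holds for complex $\s$ and
Hermitian norms.
\end{lemma}

\begin{proof}
The complex case follows from the real one, since the complex linear
automorphisms have finite index. Identify $\s$ with $\s^*$. By the
Tarski--Seidenberg principle we may prove the statement over the field of real
Puiseux series in $t$. There it suffices to find a finite constant for each norm
separately, for then any infinite constant serves for all norms. Let
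$\mathfrak p$ be the maximal ideal of the valuation ring of complex Puiseux
series. The complex vectors of finite norm $|\cdot|$ form a lattice $\Lambda$
closed under the bracket. After replacing $t$ by a root, $\Lambda$ is defined
over $\R((t))$.

We use the Bruhat--Tits building of $\s$ over $\C((t))$, see \cite{Tits}. A
rational point $b$ becomes hyperspecial after adjoining a root of $t$, and
defines a lattice $L_b$ conjugate to the standard one. If $b$ is fixed by complex
conjugation, it lies in the building over $\R((t))$, so the conjugating element
can be taken real. The automorphisms $\exp\ad x$ with
$x\in\Lambda\cap\s_\C((t))$ preserve $\Lambda$. Together with complex conjugation
they generate a bounded group, which fixes a rational point $b_0$. Thus $\Lambda$
normalizes $L_{b_0}$, whence $\Lambda\subseteq L_{b_0}$.

The condition $\xi\in L_b$ defines a non-empty closed convex subcomplex. Let $b$
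be its point nearest to $b_0$, which is rational. By uniqueness $b$ is fixed by
conjugation. By uniqueness and tame Galois descent it remains the nearest point
when roots of $t$ are adjoined. Let $\|\cdot\|=\|g\cdot\|_0$ be a norm with
lattice $L_b$. Then $\|\xi\|$ is finite.

Suppose that \eqref{dom} fails for every finite $C$. Then there is
$x\in L_b\setminus\mathfrak pL_b$ with $x\in\mathfrak p\Lambda$ and
$[\xi,x]\in\mathfrak pL_b$. The reductions $\bar x\neq0$ and $\bar\xi$ commute in
$L_b/\mathfrak pL_b\cong\s_\C$. The direction from $b$ to $b_0$ is given by a
cocharacter $\chi$, and $x\in\mathfrak pL_{b_0}$ implies that all $\chi$-weights
of $\bar x$ are positive. Let $\psi$ be Kempf's optimal rational cocharacter for
$\bar x$, the shortest one for which all weights of $\bar x$ are $\ge1$. By
\cite{Kempf} its parabolic subgroup contains the stabilizer of $\bar x$, so
$\bar\xi$ has non-negative $\psi$-weights. We may take $\chi$ and $\psi$ in a
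maximal torus common to both parabolic subgroups. Then $(\psi,\chi)>0$, since
otherwise a multiple of $\psi+\epsilon\chi$ would be shorter than $\psi$ with all
weights still $\geq1$. Moving $b$ slightly in the direction $\psi$ thus keeps
$\xi$ in the lattice and decreases the distance to $b_0$. This is a
contradiction.
\end{proof}

\section{Boundedness of the leading terms}\label{s6}

We begin with a commutative statement. Let $Y\subseteq\C^m$ be an irreducible
variety with ideal $I=(\phi_1,\dots,\phi_l)$ in $F=\C[x_1,\dots,x_m]$. Let $\xi$
range over a bounded set of smooth points of $Y$. A family of linear forms on $F$
is \emph{bounded} if its values on the $(x-\xi)^\alpha$ are bounded and vanish
for large $|\alpha|$, uniformly in $\xi$. For linear forms on $I$ we require the
same of the values on the $(x-\xi)^\alpha\phi_k$.

\begin{lemma}\label{ext}
If $Y$ is the variety $X$ of step (N), every bounded family on $I$ extends to a
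bounded family on $F$.
\end{lemma}

\begin{proof}
We first show the following for any $Y$.
\begin{itemize}
\item[$(*)$] If $F'\subset F$ is finite-dimensional, linear forms on
$F'/(F'\cap I)$ of bounded norm extend to a bounded family on $F$ vanishing on
$I$.
\end{itemize}
Let $L$ bound the degrees in $F'$ and put $N=L\deg Y$. Suppose there are no such
extensions of order $N$. By duality there are points $\xi_j\to\xi_\infty$,
elements $f_j\to f$ of $F'$ with $f\notin I$, and polynomials $g_j\to0$ of degree
$\le N$, such that $f_j-g_j$ vanishes on $Y$ to order $>N$ at $\xi_j$. A generic
linear projection $Y\to\C^{\dim Y}$ is finite, and \'etale at every $\xi_j$. The
product of $f_j-g_j$ over its fibres is a polynomial vanishing to order $>N$ at
the image of $\xi_j$. In the limit, the corresponding polynomial for $f$ vanishes
to order $>N$ at a point. But it is non-zero of degree $\le N$. This proves
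$(*)$.

The extension property is local on $Y$. It is unaffected by holomorphic changes
of coordinates and of generators, since the forms depend on finite jets. It is
also unaffected by adding a variable $w$, as the new ideal is $I\oplus wF[w]$.
So it is a property of analytic germs, and it holds for smooth ones. We prove it
at the points of $X$ by descending induction on the dimension of their orbits.

The preimage in $X$ of a Slodowy slice is normal, and the Kazhdan action
contracts each of its components to a point. So a singular germ of $X$ is the
germ at $0$ of an irreducible variety $Y=\C^d\times Y'$ stable under dilations
$d_R$ with positive integer weights. The germs of $Y$ off $\C^d\times\{0\}$
belong to larger orbits. Take the $\phi_k$ homogeneous. After translating in
$\C^d$ we may write $\xi=d_R\xi^\circ$, where $0<R\le1$ and $\xi^\circ$ lies in a
compact set covered by the induction hypothesis.

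For a linear form $\eta$ define $\eta^\circ$ by $\eta^\circ(f\circ d_R)=\eta(f)$.
Let $\eta$ be bounded on $I$ at $\xi$. For large $L$ the family $R^L\eta^\circ$
is bounded at $\xi^\circ$, so it has a bounded extension $R^L\sigma^\circ$. Let
$F'$ consist of the polynomials of weighted degree $\le L$. Extend
$\eta|_{F'\cap I}$ to forms $\eta_1$ on $F'$ of bounded norm. Then
$R^L\eta_1^\circ$ has bounded norm too. By $(*)$ we can correct $R^L\sigma^\circ$
by a bounded family vanishing on $I$ so that $\sigma=\eta_1$ on $F'$. Now let
$x^\alpha$ have weight $w$. If $w\le L$, then $\sigma((x-\xi)^\alpha)$ is a value
of $\eta_1$. If $w>L$, it is $O(R^{w-L})$. Hence $\sigma$ is a bounded extension
of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bdd}]
We show that every bounded family has (Sym). This suffices, since the Taylor
monomials of $f$ are symmetrized words. We use induction on the dimension and
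split the family according to the step that applies.

In cases (A) and (P) give $\g'$ the subquotient norm, take for $\m$ the
orthogonal complement of $\h$, and use \eqref{symb} and \eqref{reorder}.
Hermitian norms appear only after the algebra has become reductive, so in case
(H) the norm is Euclidean. There, for the norm of Lemma~\ref{hnorm}, the tensor
product of $\sigma'$ with the Weyl symbol at $0$ satisfies (Sym).
Lemma~\ref{exch} does the rest.

In case (N) the element $\rho(y_x)$ depends only on $x$ modulo the centre, and
finitely many pairs $(\s,\mathbb O)$ occur. By Lemmas~\ref{nat}, \ref{exch} and
\ref{build} we may assume that $\s$ and its norm are fixed and that
$\xi\in\mathbb O$ is bounded. Choose generators $x_1,\dots,x_m$ of $A$ including
a basis of $\s$. Their classes embed $X$ in $\C^m$, and $\xi$ is bounded there
because $X\to\s^*$ is finite. Words now mean products of the $x_i-x_i(\xi)$.
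Reordering a word of length $k$ changes it by $\nu$ times a bounded
$\C[\nu]$-combination of words of length $\ge k-2$.

We construct the coefficients $t_r:A\to\C$ of a symbol. They must satisfy
$t_r(\nu a)=t_{r-1}(a)$, and $t_0$ is evaluation at $\xi$. Suppose
$t_0,\dots,t_{r-1}$ are bounded on words and vanish on long ones. Let $o:F\to A$
map monomials to ordered products, so that $o(I)\subseteq\nu A$. Put
$\eta(f)=t_{r-1}(o(f)/\nu)$ for $f\in I$. Comparing $o((x-\xi)^\alpha\phi_k)$
with $o((x-\xi)^\alpha)\,o(\phi_k)$ by reordering, we see that $\eta$ is bounded.
Let $\tilde\eta$ be a bounded extension, given by Lemma~\ref{ext}. Then
\[
 t_r(o(f)+\nu a)=\tilde\eta(f)+t_{r-1}(a)
\]
is well defined, since $A$ has no $\nu$-torsion. By reordering, it is bounded on
words and vanishes on long ones.
\end{proof}

\section{Extension of traces in the reductive case}\label{s7}

\begin{proposition}\label{red}
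For every coadjoint orbit $\Orb$ of a reductive Lie algebra there is an invariant
series of distributions on $\g^*$ adapted to its Liouville measure $\beta$.
\end{proposition}

The centre acts by scalars, so we may work on an affine subspace identified with
$\s=[\g,\g]$. Let $Z$ be the closure of the complex orbit of $\Orb$, let
$\mathfrak b$ be the ideal of its boundary, and let $\Omega$ be the complement of
this boundary in $\s$. Then $\Orb$ is closed in $\Omega$. Let $D$ be the algebra
of polynomial differential operators on $\s_\C$.

We use that equivariant $D$-modules supported on the nilpotent cone of a
connected complex reductive group are semisimple, see \cite{Mir} and
\cite[Thm.~9.1]{CEE}. The same then holds for equivariant modules supported on
$Z$. Indeed, $Z$ is a homogeneous bundle over a semisimple orbit, whose fibre is
a nilpotent orbit closure of the centralizer.

\begin{proof}
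\emph{The trace on $\Omega$.} Translating one symbol by local sections of
$G\to\Orb$ and using a partition of unity, we get symbols $\sigma_\xi$ depending
smoothly on $\xi\in\Orb$, with $\sigma_\xi(1)=1$. Then
$Rf(\xi)=\sigma_\xi\rho_\xi(f)$ deforms the restriction to $\Orb$ by differential
operators. By Lemma~\ref{der}, $Rf$ vanishes on an open set exactly if all
$\rho_\xi(f)$ vanish there, so $\ker R$ is an ideal. If $\iota$ extends functions
constantly along a tubular neighbourhood, then $\iota(R\iota)^{-1}$ is a right
inverse of $R$. Hence $R$ is a homomorphism onto a differential star product on
$\Orb$. This product has a trace with density $\beta+O(\nu)$, see \cite{GR}.
Composing with $R$ gives a series $\sum\nu^ru_r$ of invariant distributions on
$\Omega$, supported in $\Orb$. It satisfies \eqref{adapt} for functions compactly
supported in $\Omega$.

\emph{The extension.} Let $u=u_r$. The orbit map has a semialgebraic section. By
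\L ojasiewicz's inequality it can be chosen to grow polynomially at infinity and
at the boundary. So the invariant distribution $u$ has moderate growth and
extends to a tempered distribution $\tilde u$ on $\s$. The derivatives of
$\tilde u$ along $\s$ have finite order and are supported on the boundary, so
they are killed by some $\mathfrak b^l$. Therefore $D\mathfrak b^l\tilde u$ is an
equivariant module supported on $Z$, and so is $Du$. Both are semisimple.

The module $Du$ has no $\mathfrak b$-torsion, hence no torsion quotient, so
$Du=D\mathfrak b^lu$. Restriction to $\Omega$ thus maps a complement of the
$\mathfrak b$-torsion in $D\mathfrak b^l\tilde u$ isomorphically onto $Du$. The
preimage $T_r$ of $u_r$ is an invariant extension of $u_r$. The $T_r$ generate a
module $\mathcal N$ which is a sum of simple equivariant modules with support
exactly $Z$. Put $T=\sum\nu^rT_r$.

\emph{Absence of boundary terms.} We claim: if $w$ is a finite sum of smooth
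multiples of elements of $\mathcal N$, and $w=a\beta$ on $\Omega$ with $a$
bounded, then $w=a\beta$ on $\s$.

Suppose $\Delta=w-a\beta\ne0$. Choose $\zeta\in\supp\Delta$ with orbit of maximal
dimension. Let $\zeta=s+e$ be its Jordan decomposition, $\fl$ the centralizer of
$s$, and $e+S$ the Slodowy slice in $\fl$, with its Kazhdan dilations
$d_\epsilon$. Near $\zeta$ use the coordinates
$(v,z)\mapsto\exp(\ad v)(\zeta+z)$, where $z\in S$ and $v$ lies in a complement
of $\s_\zeta$. Points of $Z$ with $z\ne0$ lie on larger orbits, so $\Delta$ is
supported in $\{z=0\}$.

As generalized functions the $T_r$ depend on $z$ only. Their restrictions to $S$
generate a module $\mathcal N_S$ over the polynomial differential operators on
$S$, with two properties. First, the generator of $d_\epsilon$ acts locally
finitely on it. Indeed, near $s$ the restriction of $T_r$ to $s+\fl$ is an
invariant distribution supported on the nilpotent cone of $\fl$, and such
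distributions are finite under the Euler field \cite[Sect.~8.3]{Wallach}. (We use
this distribution to define the restriction on all of $S$.) Second, no non-zero
element of $\mathcal N_S$ is supported at $0$. Indeed, near $0$ it is a
subquotient of the restriction of $\mathcal N$ to the transversal slice, which is
a sum of simple modules with supports of positive dimension.

Fix a test function $\psi(v)$. By Taylor expansion in $z$ and the first property,
\[
 \langle w,\psi(v)\varphi(d_\epsilon^{-1}z)\rangle
 =\sum_{\operatorname{Re}d\le0,\ j\ge0}\epsilon^d(\log\epsilon)^j
 \langle w_{d,j},\varphi\rangle+o(1)\qquad(\epsilon\to0)
\]
for all test functions $\varphi$, with finitely many $w_{d,j}\in\mathcal N_S$.
The contribution of $a\beta$ to the left side tends to zero by dominated
convergence. That of $\Delta$ is zero if $\varphi$ vanishes near $0$. So the
$w_{d,j}$ are supported at $0$, and they vanish by the second property. Hence
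$\langle\Delta,\psi\cdot\varphi\circ d_\epsilon^{-1}\rangle\to0$ for all
$\varphi$. A distribution supported in $\{z=0\}$ with this property is zero. This
contradiction proves the claim.

Now let $f\in C_0^\infty[[\nu]]$ have order $\ge k$ on $\Orb$. On $\Omega$ the
series of distributions $h\mapsto T(h\star f)$ is
$\nu^ka_k(f)\beta+O(\nu^{k+1})$. By the claim and Proposition~\ref{bdd} this
holds on all of $\s$. Taking $h=1$ on a large ball gives \eqref{adapt}.
\end{proof}

\section{Traces via induction}\label{s8}

In step (A) we shall integrate over a homogeneous space. The following
uncertainty principle will show that only a compact part of it contributes.

\begin{lemma}\label{vol}
Every bounded family of Euclidean norms on a fixed pair $(\g,\xi)$ has (Vol).
\end{lemma}

\begin{proof}
If $\g$ is reductive, divide by the centre and apply Lemmas~\ref{exch} and
\ref{build}. We may then assume that the norm is fixed and that $\xi$ varies in a
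bounded subset of finitely many semialgebraic orbits $\Orb$. The volume of the
part of $\Orb$ in an open $\delta$-ball is a positive lower semicontinuous
function of the centre on $\overline\Orb$, so it is bounded below.

Otherwise we use induction. Let $E'\subseteq\g'^*$ be the sets for $\g'$. In case
(H) take the product of $E'$ with a ball in $V$, for the norm of
Lemma~\ref{hnorm}, and apply Lemma~\ref{exch}. In case (A) let $\m$ be the
orthogonal complement of $\h$, and let $\h^\perp\subseteq\g^*$ be the
annihilator. Since $\exp(\fa)\zeta=\zeta+\h^\perp$ whenever $\zeta|_\fa=\xi|_\fa$,
the set
\begin{equation}\label{cell}
 E=\{\exp(s)\zeta:\ s\in\m,\ |s|<\delta,\ \zeta|_\h\in E',\
 |(\zeta-\xi)|_\m|<\delta\}
\end{equation}
lies in the orbit. In the parameters $s$, $p=\zeta|_\m$ and $\zeta|_\h$ the
Liouville measure is $(1+O(\delta))\,ds\,dp\,d\beta'$. So the volume of $E$ is
bounded below.
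\end{proof}

Next we need a partial trace for step (A). For $x\in\h$ and
$f\in C_0^\infty(\g^*)[[\nu]]$ put
\[
 j(x)=\det\nolimits_{\g/\h}\Bigl(\frac{\sinh(\ad x/2)}{\ad x/2}\Bigr)^{-1},
 \qquad
 \Pi f=\Bigl(j(\nu\partial)\int_{\h^\perp}f\Bigr)\Big|_{\g'^*}.
\]
Here the fibre integral is a function on $\h^*\supseteq\g'^*$.

\begin{lemma}\label{part}
Let $\eta\in\g'^*$ agree with $\xi$ on $\fa$. If $\ord f\ge k$ on the fibre over
$\eta$, then $\ord_\eta\Pi f\ge k$, and $a_k(\Pi f)(\eta)$ is the integral of
$a_k(f)$ over the fibre.
\end{lemma}

\begin{proof}
Write points of $\g^*=\h^*\times\m^*$ as $(\eta,p)$, and factor
$e_x=e_{h(x)}\star e_{m(x)}$ with $h(x)\in\h[[\nu]]$ and $m(x)\in\m[[\nu]]$. The
formula $Pe_x=e^{\nu\kappa(h(x))}e_{h(x)+m(x)}$ defines a series $P$ of
differential operators with $P(u\star w)=(\theta u)w$. So at the point $(\eta,p)$
the coefficient of $1$ in $1\cdot\rho(f)\in M$ is $\rho'(Pf(\cdot,p))$. Thus
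$Pf(\cdot,p)$ has order $\ge k$ at $\eta$, with leading value $a_k(f)(\eta,p)$.

It remains to compute $\int Pf\,dp$. In the Fourier representation of $f$,
integration over $p$ produces the delta function of $m(x)$. Now $m(x)=0$ exactly
for $x\in\h$. There $h(x)=x$, and the transversal derivative of $m$ is
$(1-e^{-\nu\ad x})/(\nu\ad x)$ on $\g/\h$. Dividing $e^{\nu\kappa(x)}$ by its
determinant gives $j(\nu x)$. Hence $\int Pf\,dp=j(\nu\partial)\int f\,dp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hom}]
We use induction on $\dim\g$.

\emph{Step (A).} Let $\Gamma'$ be the stabilizer of $\xi|_\fa$ in $\Gamma$. Its
image in $\Aut(\g')$ is admissible, since $\Lie\Gamma'\cap\ad\g=\ad\h$. The orbit
$Q$ fibres over $\Gamma/\Gamma'$, and the fibre $\Gamma'\xi$ is the full preimage
of $Q'=\Gamma'\xi'$ in $\g^*$. By Fubini's theorem $\mu_{Q'}$ is locally finite.
Let $T'$ be a $\Gamma'$-invariant series adapted to it, and put
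\begin{equation}\label{T}
 T(f)=\int_{\Gamma/\Gamma'}T'\bigl(\Pi(f\circ\gamma)\bigr)\,d\gamma .
\end{equation}
Since $j$ and $T'$ are $\Gamma'$-invariant, the integrand transforms under
$\Gamma'$ only through the Lebesgue measure on $\h^\perp$. By admissibility it is
therefore a smooth density on $\Gamma/\Gamma'$. For $\nu=0$ the formula gives
$\mu_Q$.

We show that in each order the integrand is supported in a compact set depending
only on a ball containing the support of $f$. As $T'$ is supported in
$\overline{Q'}$, there would otherwise be $\gamma_i\in\Gamma$ with $\gamma_i\xi$
bounded and $\gamma_i\Gamma'$ leaving every compact set. Fix a norm on $\g$. The
norms $|\gamma_i\cdot|$ form a bounded family on $(\g,\xi)$. Let $E_i$ be the
corresponding sets \eqref{cell}, and let $\mathfrak t_0$ be a small ball in
$\mathfrak t$. The sets $\exp(\mathfrak t_0)\gamma_iE_i\subseteq Q$ lie in a fixed
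compact subset of $\g^*$. By Lemma~\ref{vol} and tameness their $\mu_Q$-measures
are bounded below. They project into $C\gamma_i\Gamma'$ for a fixed compact
$C\subseteq\Gamma$, so infinitely many of them are pairwise disjoint. This
contradicts the local finiteness of $\mu_Q$.

Thus \eqref{T} is a $\Gamma$-invariant series of distributions. It is adapted to
$\mu_Q$ by Lemma~\ref{part}. The same argument applies to the centre $\fa$ of
$\n$ when $\g'=\g$. In the remaining cases we may therefore assume that $\Gamma$
fixes the centre of $\n$ pointwise.

\emph{Step (H).} Let $\Gamma'$ be the stabilizer of $\xi|_\n$. Then
$\Gamma=\exp(\ad V)\Gamma'$, and the image of $\Gamma'$ in $\Aut(\g')$ is
admissible. Let $\g^*_1$ and $\g'^*_1$ be the hyperplanes $z=1$. The star
products restrict to them because $z$ is central. The functions
$\Phi(u+v)=u+\varpi(u)+v$ define a diffeomorphism $\g'^*_1\times V^*\to\g_1^*$.
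It identifies $\mu_Q$ with $\mu_{Q'}\times dv$, where $Q'=\Gamma'\xi'$, and
$\exp(\ad V)$ acts by translations of $V^*$.

Give the product the tensor product of $\star$ and the Weyl--Moyal product.
Sending $e_x$ to the star exponential of $\Phi(x)$ extends $\Phi$ to a
homomorphism on $C^\infty(\g^*)[[\nu]]$, which deforms the pull-back by
differential operators. It is equivariant under $\Gamma'$ and $\exp(\ad V)$. By
\eqref{heis} and equivariance, the quantization at the point $(\eta,v)$ is $\Phi$
followed by $\rho'_\eta$ and Taylor expansion at $v$. Hence, if $T'$ is
$\Gamma'$-invariant and adapted to $\mu_{Q'}$, then
\[
 T(f)=T'\Bigl(\int_{V^*}\Phi(f)\,dv\Bigr)
\]
is $\Gamma$-invariant and adapted to $\mu_Q$. Here $T'$ may be applied to
functions on $\g'^*_1$, because it kills the multiples of $z-1$ by
Lemma~\ref{nat} and \eqref{adapt}.

\emph{The reductive case.} Since $\Gamma$ fixes the centre, it contains $\Ad G$
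with finite index. Average the series of Proposition~\ref{red} over the finite
quotient. This completes the proof of Proposition~\ref{hom}, and with it that of
Theorem~\ref{main}.
\end{proof}

\end{document}
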